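\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.7cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\g}{\mathfrak g}
\newcommand{\Per}{\mathcal P}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\vol}{\mathsf v}

\title{Remainder estimates for isoperimetry in groups of polynomial growth}
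\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the remainder in the formula $I(n)=cn^{(Q-1)/Q}+O(n^{(Q-1-\theta)/Q})$ for the exact edge and vertex isoperimetric profiles of a Cayley graph of polynomial growth of degree $Q>1$. For a group that is virtually nilpotent of class $r$, this formula was known with an exponent $\theta<1/(4r(r+1))$. For virtually abelian groups we prove it with the optimal exponent $\theta=1$, for every generating set and both boundaries. In general we obtain $\theta\ge2/(r+2)$, and for finite extensions of Carnot lattices we obtain $\theta\ge1/(\log r+3/2)$. We also reach $\theta=1$ for the edge boundary of step-two lattices with horizontal generators, including the standard Heisenberg graphs. In no group of class $r\ge2$ does an exponent greater than one work for all generating sets. Whether $\theta=1$ always works is left open; we show that it would imply a regularity theorem for crystalline isoperimetric regions in Carnot groups.
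\end{abstract}

\maketitle

\section{Introduction}

We estimate how fast the isoperimetric profile of a group of polynomial growth approaches its leading term. Throughout, $\Gamma$ is a group whose word balls of radius $R$ have cardinality comparable to $R^Q$, with $Q>1$. We fix a finite symmetric generating set $S$ not containing the identity $e$, and positive weights $a_s=a_{s^{-1}}$. The weighted edge boundary and the outer vertex boundary of a finite set $A\subset\Gamma$ are
\[
 B(A)=\sum_{s\in S}a_s|As\setminus A|,\qquad V(A)=|AS\setminus A|.
\]
The symbol $\partial$ stands for either of them. We put $I(n)=\min_{|A|=n}\partial(A)$ and $\alpha=(Q-1)/Q$.

By Gromov's theorem, $\Gamma$ has a torsion-free nilpotent normal subgroup $\Lambda$ of finite index $M$. Let $N$ be its Malcev completion, $r$ the nilpotency class of $N$, and $G$ the associated Carnot group. We call $N$ stratified if it is isomorphic to $G$; this is automatic for $r\le2$. Mukherjee \cite{Mukherjee} attaches to each boundary a polyhedral norm $\phi$ and a horizontal perimeter $\Per$ on $G$, recalled in Section~\ref{sec:quotient}. With $\mu$ a suitably normalized Haar measure, put
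\[
 C_\phi=\inf_{0<\mu(E)<\infty}\frac{\Per(E)}{\mu(E)^\alpha},\qquad c_\phi=M^{-\alpha}C_\phi.
\]
The main theorem of \cite{Mukherjee} is an estimate
\begin{equation}\label{eq:rate}
 |I(n)-c_\phi n^\alpha|\le Cn^{\alpha-\theta/Q}\qquad(n\ge1).
\end{equation}
It is stated with $\theta/Q=1/(8Q^2)$ and proved with
\begin{equation}\label{eq:old}
 \theta=\frac{Q-1}{(2Q-1)(2r(r+1)+1)}<\frac1{4r(r+1)+2}.
\end{equation}
A nearly optimal set of $n$ vertices has linear size $R=n^{1/Q}$, so \eqref{eq:rate} is a relative error $R^{-\theta}$. The value $\theta=1$ corresponds to moving the boundary by a bounded number of lattice steps.

For arbitrary Cayley graphs of $\Z^d$, Ruzsa \cite{Ruzsa} proved the lower bound for vertex boundary with $\theta=1/2$; see \cite[Theorem~2.1]{BEKR}. Barber and Erde \cite{BarberErde} found the leading term for edge boundary. Barber, Erde, Keevash and Roberts \cite[Section~4]{BEKR} asked for tighter estimates in both problems. The argument for virtually abelian groups in \cite[Section~8]{Mukherjee} also has a relative error $R^{-1/2}$. Exact profiles are known for special graphs, such as the standard grid \cite{AhlswedeBezrukov}. For periodic media, the leading term goes back to Pansu \cite{Pansu}.

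We write $H_k=1+\frac12+\dots+\frac1k$ for the harmonic numbers.

\begin{maintheorem}\label{thm:main}
For every $\Gamma$, $S$ and $(a_s)$ as above, and for both boundaries, \eqref{eq:rate} holds with
\begin{equation}\label{eq:theta}
 \theta=\begin{dcases}
 1&\text{if }r=1,\\
 \frac1{H_r+1/2}&\text{if $r\ge2$ and $N$ is stratified},\\
 \min\Bigl\{\frac1{H_r+1/2},\frac2{r+1}\Bigr\}&\text{otherwise}.
 \end{dcases}
\end{equation}
In particular, $I(n)=c_\phi n^{(d-1)/d}+O(n^{(d-2)/d})$ for every virtually abelian group of rank $d\ge2$.
\end{maintheorem}

The exponent for $r=1$ is optimal in every rank, as we check in Section~\ref{sec:limits}. In class two we obtain $\theta=1/2$, whereas \eqref{eq:old} is less than $1/26$. In all cases $\theta\ge2/(r+2)$. Since $Q\ge1+r(r+1)/2$, it follows that $1/(8Q^2)$ can always be replaced by $Q^{-3/2}$. For stratified $N$, the exponent is within a factor $\log r+3/2$ of the largest conceivable one. The estimates for the F\o lner function and the monotone profile in \cite[Corollary~7.5]{Mukherjee} are deduced from \eqref{eq:rate}, so they improve in the same way. For comparison, the general rate at which distances in a nilpotent Lie group approach those of its asymptotic cone is $R^{-1/r}$; see \cite{BreuillardLeDonne,LNT}.

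Our second theorem reaches $\theta=1$ in a class of nonabelian groups.

\begin{maintheorem}\label{thm:horizontal}
Let $\Gamma$ be a lattice in a Carnot group of step $r$, and suppose that $\log S$ lies in the first layer. Then the edge profile satisfies $I(n)\le c_\phi n^\alpha+Cn^{(Q-2)/Q}$. If $r=2$, then \eqref{eq:rate} holds for the edge profile with $\theta=1$.
\end{maintheorem}

This covers the standard generators of the integer Heisenberg groups and of the free nilpotent groups of class two. In the first Heisenberg group it gives $I(n)=c_\phi n^{3/4}+O(n^{1/2})$; the remainder in \cite{Mukherjee} is $O(n^{3/4-3/364})$.

The natural conjecture is that \eqref{eq:rate} always holds with $\theta=1$. We do not prove this for $r\ge2$, except in the setting of Theorem~\ref{thm:horizontal}. The last theorem shows that nothing stronger can be true, and identifies an obstacle. Let $V_2$ be the second layer of $G$, viewed as a space of left-invariant vector fields.

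\begin{maintheorem}\label{thm:limits}
Suppose $r\ge2$. Choose $z_1,\dots,z_k\in\Lambda\cap[N,N]$ whose logarithms project to a basis $Z_1,\dots,Z_k$ of $V_2$. Let $I$ be the edge profile, and let $I'$ be the edge profile after the generators $z_a^{\pm1}$ are added with weight one. The two profiles have the same leading constant, and there is an isoperimetric region $E\subset G$ such that
\[
 \liminf_{n\to\infty}\frac{I'(n)-I(n)}{n^{(Q-2)/Q}}\ge\sum_{a}|Z_a\one_E|(G)>0.
\]
Here the total variation $|Z_a\one_E|(G)$ is allowed to be infinite.
\end{maintheorem}

Thus \eqref{eq:rate} cannot hold for both profiles with $\theta>1$. If it holds for both with $\theta=1$, then some isoperimetric region has bounded variation along $V_2$. In step two this means locally finite Euclidean perimeter. We know of no general result of this kind for polyhedral norms. The recent classification of isoperimetric regions in Heisenberg groups by Chen, Kao and Lien \cite{CKL1,CKL2} concerns the Euclidean horizontal norm.

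We now outline the proofs. The main tool is a right convolution whose kernel has a different width in each layer. The width in layer $k$ is $\eta^{-H_k}$, and we show that this convolution commutes with horizontal derivatives up to a relative error $\eta$. The gain that produces the harmonic numbers comes from an integration by parts modelled on Stein's identity for the Gaussian. Next, smoothing over a relative distance $\delta$ changes the volumes of level sets by $O(\delta)$ but preserves their mean, so it costs only $O(\delta^2)$ in the isoperimetric inequality. To use this we pass to a worst counterexample, which satisfies density estimates of De Giorgi type; for isoperimetric regions in Carnot groups such estimates are due to Leonardi and Rigot \cite{LeonardiRigot}. We reach exact cardinalities by cutting with calibrated half-spaces, a discrete form of the planelike minimizers of \cite{CaffarelliLlave,CGN}. For virtually abelian groups we adapt the transport proof of the sharp Sobolev inequality \cite{CNV}; a different use of transport on periodic graphs appears in \cite{PetracheGomez}. The cell formula, the corrected samples and the use of left convolution are taken from \cite{Mukherjee}.

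\section{The finite quotient and the limiting perimeter}\label{sec:quotient}

This section fixes notation that treats both boundaries at once, and records what we use from \cite{Mukherjee}. Constants $C,c>0$ depend only on the fixed data, and the scale $R$ is always large.

Let $\g=\g^1\supset\g^2\supset\cdots$ be the lower central series of the Lie algebra of $N$, and choose complements $\g^k=V_k\oplus\g^{k+1}$. Exponential coordinates identify both $N$ and $G$ with $V_1\oplus\dots\oplus V_r$. We write $xy$ for the product in $N$ and $x*y$ for the product in $G$. If $N$ is stratified, we take the $V_k$ to be a stratification, so that the products agree. The dilation $d_\tau$ multiplies $V_k$ by $\tau^k$, and $B_\ell=\{x:|x_k|\le\ell^k\text{ for all }k\}$. Lebesgue measure $\mu=dx$ is normalized so that a bounded fundamental domain $D$, with $N=\bigsqcup_{\lambda\in\Lambda}\lambda D$, has measure one. Word balls are denoted by $B_S(\gamma,\ell)$.

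Let $q_1=e,q_2,\dots,q_M$ be coset representatives. We write $q_is=t_{is}q_{i\cdot s}$ with $t_{is}\in\Lambda$, and let $v_{is}$ be the $V_1$-component of $t_{is}$. For edge boundary, $\Sigma$ will range over the singletons $\{s\}\subset S$, with $a_{\{s\}}=a_s$. For vertex boundary, it takes the single value $\Sigma=S$, with $a_S=1$. For an array $z=(z_{is})$ and a function $f$ on $\Gamma$, put
\begin{gather*}
 \Ccal(z)=\sum_{i,\Sigma}a_\Sigma\max_{s\in\Sigma}(z_{is})_+,\qquad
 df(\lambda)_{is}=f(\lambda q_is)-f(\lambda q_i),\\
 \Lcal(f)=\sum_{\lambda\in\Lambda}\Ccal(df(\lambda)).
\end{gather*}
The function $\Ccal$ is convex and positively homogeneous, and $\Lcal(\one_A)=\partial(A)$. The norm of \cite{Mukherjee} is
\begin{equation}\label{eq:cell}
 \phi(p)=\min_{\psi\in\R^M}\Ccal\bigl((p(v_{is})+\psi_{i\cdot s}-\psi_i)_{i,s}\bigr)\qquad(p\in V_1^*).
\end{equation}
The perimeter is $\Per(u)=\int_G\phi(D_Hu)$, where $D_Hu$ is the horizontal derivative; for regular $u$ we write it as $\nabla_Hu$. An isoperimetric region is a set attaining $C_\phi$.

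Let $\Fcal$ be the polytope of nonnegative arrays $F$ such that $\sum_{s\in\Sigma}F_{is}\le a_\Sigma$ for all $i,\Sigma$, and
\begin{equation}\label{eq:balance}
 \sum_{i,s}F_{is}(\psi_{i\cdot s}-\psi_i)=0\qquad\text{for all }\psi\in\R^M.
\end{equation}
Thus $F\cdot z\le\Ccal(z)$ for $F\in\Fcal$. We put $\Theta(F)=\sum F_{is}v_{is}$ and $W=\Theta(\Fcal)$. The following facts are \cite[Section~2, Lemmas~3.1 and~6.1, Theorem~1, Corollary~6.5]{Mukherjee}, with each edge written in both orientations.

\begin{proposition}\label{prop:known}
\begin{enumerate}[(a),leftmargin=2em]
\item The word length of $\lambda\in\Lambda$ is comparable to $\max_k|\lambda_k|^{1/k}$.
\item For finitely supported $f$, the energy $\Lcal(f)$ is comparable to $\sum_{\gamma,s}|f(\gamma s)-f(\gamma)|$. If $0\le f\le1$, then $\Lcal(f)=\int_0^1\partial(\{f>t\})\,dt$. Also $\partial(A)\ge c|A|^\alpha$ for all finite $A$.
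\item The set $W$ is a symmetric polytope with nonempty interior, and $\phi(p)=\max_Wp$. The minimum in \eqref{eq:cell} is attained at a Lipschitz, positively homogeneous function $\psi(p)$.
\item One has $I(n)/n^\alpha\to c_\phi$, and bounded isoperimetric regions exist. Suppose $|A_n|=n$ and $\partial(A_n)/n^\alpha\to c_\phi$. After left translations by elements of $\Lambda$, a subsequence of the regions $d_{n^{-1/Q}}((A_n\cap\Lambda)D)$ converges in $L^1$ to an isoperimetric region.
\end{enumerate}
\end{proposition}

Summing differences along a word, or along a horizontal curve, gives
\begin{equation}\label{eq:shift}
 \sum_\gamma|\one_A(\gamma g)-\one_A(\gamma)|\le C|g|_S\,\partial(A),\qquad
 \|\one_E(\,\cdot*y)-\one_E\|_1\le C\ell\,\Per(E)\quad(y\in B_\ell).
\end{equation}
It will be convenient to write the optimal cell cost as
\begin{equation}\label{eq:h}
 \phi(p)=\sum_{i,\Sigma}a_\Sigma\bigl(h_{i\Sigma}(p)-\psi_i(p)\bigr),
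\end{equation}
where $h_{i\Sigma}(p)$ is the largest of $\psi_i(p)$ and the numbers $p(v_{is})+\psi_{i\cdot s}(p)$, $s\in\Sigma$.

The next lemma shows that a thin transition layer has only a quadratic effect on the isoperimetric inequality.

\begin{lemma}\label{lem:quadratic}
Let $0\le u\le1$ on $G$ have finite perimeter and integral $\vol\in(0,\infty)$. Suppose $\mu\{0<u<1\}\le\delta\vol$ with $\delta\le1/2$. Put $\vol_t=\mu\{u>t\}$ and $\Dcal(t)=\Per(\{u>t\})-C_\phi\vol_t^\alpha$. Then $|\vol_t-\vol|\le\delta\vol$ for $0<t<1$, and
\[
 0\le\int_0^1\Dcal(t)\,dt\le\Per(u)-C_\phi\vol^\alpha(1-C\delta^2).
\]
\end{lemma}

\begin{proof}
Both $\vol_t$ and $\vol$ lie between $\mu\{u=1\}$ and $\mu\{u>0\}$. Taylor's formula therefore gives $\vol_t^\alpha\ge\vol^\alpha(1-C\delta^2)+\alpha\vol^{\alpha-1}(\vol_t-\vol)$. The last term integrates to zero over $t$, and the coarea formula finishes the proof.
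\end{proof}

\section{Quasi-minimal sets and exact cardinalities}\label{sec:minimal}

We make two reductions. For the lower bound, it suffices to consider sets whose boundary has neighborhoods of the expected volume. For the upper bound, it suffices to construct a set with at least $n$ vertices.

We call a finite set $A$ with $|A|=R^Q$ \emph{quasi-minimal} if
\begin{equation}\label{eq:quasi}
 \partial(A)\le\partial(A')+c_\phi R^{-1}|A\setminus A'|\qquad\text{for every finite }A'.
\end{equation}
Taking $A'=\varnothing$ gives $\partial(A)\le c_\phi R^{Q-1}$. For $f=\one_A$ and a function $\chi$ on $\Gamma$, we put
\[
 b(\gamma)=\sum_\Sigma a_\Sigma\max_{s\in\Sigma}(f(\gamma s)-f(\gamma))_+,\qquad
 |\nabla\chi|(\gamma)=\max_{s\in S}|\chi(\gamma s)-\chi(\gamma)|.
\]
Let $\Ncal_\ell(A)$ be the set of $x\in N$ for which $f$ is not constant on $(\Lambda\cap xB_\ell)\{q_1,\dots,q_M\}$. For $E\subset G$, let $\Ncal_\ell(E)$ be the set of $x$ for which $\one_E$ is not essentially constant on $x*B_\ell$.

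\begin{lemma}\label{lem:density}
Let $A$ be quasi-minimal, and let $E$ be an isoperimetric region with $M\mu(E)=R^Q$.
\begin{enumerate}[(i),leftmargin=2em]
\item For every $\chi:\Gamma\to[0,1]$, one has $\sum\chi b\le C\sum f(|\nabla\chi|+\chi/R)$.
\item For $\gamma\in\Gamma$ and $1\le\ell\le R$, the function $f$ equals $f(\gamma)$ on at least $c\ell^Q$ vertices of $B_S(\gamma,\ell)$.
\item For $1\le\ell\le cR$, the sets $\Ncal_\ell(A)$ and $\Ncal_\ell(E)$ have measure at most $C\ell R^{Q-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The increment of $\chi f$ from $\gamma$ to $\gamma s$ is $\chi(\gamma)(f(\gamma s)-f(\gamma))+f(\gamma s)(\chi(\gamma s)-\chi(\gamma))$. Hence
\begin{equation}\label{eq:product}
 \Lcal(\chi f)\le\sum\chi b+C\sum f|\nabla\chi|.
\end{equation}
By coarea and \eqref{eq:quasi}, $\Lcal((1-\chi)f)\ge\sum b-c_\phi R^{-1}\sum\chi f$. Combining this with \eqref{eq:product} for $1-\chi$ proves (i).

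Now let $\chi$ be finitely supported and $g=1-f$. All level sets of $f+\chi g$ contain $A$, so $\Lcal(f+\chi g)\ge\sum b$. The same product rule gives $\sum\chi b\le C\sum g|\nabla\chi|$, and then $\Lcal(-\chi g)\le C\sum g|\nabla\chi|$. By Proposition~\ref{prop:known}(b), both $g=f$ and $g=1-f$ therefore satisfy
\[
 \Lcal(\chi g)\le C\sum g(|\nabla\chi|+\chi/R).
\]
Choose $g$ with $g(\gamma)=1$, and let $m(\ell)$ be its sum over $B_S(\gamma,\ell)$. For $1\le\Delta\le R$, take $\chi$ to decrease linearly from one to zero between distances $\ell$ and $\ell+\Delta$ from $\gamma$. Coarea and the coarse isoperimetric inequality give
\[
 m(\ell)^\alpha\le C\Delta^{-1}m(\ell+2\Delta).
\]
Thus $m(\ell)\ge2^k$ implies $m(\ell+C2^{k/Q})\ge2^{k+1}$, as long as $2^{k/Q}\le cR$. Starting from $m(0)=1$ and summing the geometric series proves (ii).

If $B_S(\gamma,\ell)$ meets both $A$ and its complement, then (ii) shows that $f(\gamma\gamma')\ne f(\gamma)$ for a fixed proportion of the elements $\gamma'\in B_S(e,2\ell)$. By \eqref{eq:shift}, there are at most $C\ell R^{Q-1}$ such $\gamma$. Every cell $\lambda D$ meeting $\Ncal_\ell(A)$ gives such a vertex $\lambda$, with $C\ell$ in place of $\ell$. This proves (iii) for $A$.

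The region $E$ satisfies $\Per(E)\le\Per(E')+CR^{-1}\mu(E\setminus E')$ for every $E'$ of finite volume, because $\Per(E')\ge C_\phi\mu(E')^\alpha$. We repeat the argument with Carnot--Carath\'eodory balls and Lipschitz cutoffs, and with the perimeter measure in place of $b$. Now any $0<\Delta\le R$ is allowed, so the doubling may start from any positive mass. Hence, if $x\in\Ncal_\ell(E)$, both $E$ and its complement fill a fixed proportion of $x*B_{C\ell}$. The second estimate in \eqref{eq:shift} gives (iii).
\end{proof}

\begin{lemma}\label{lem:reduction}
There is a constant $C_*$ with the following property. Let $0<\theta\le1$, and suppose that
\[
 \partial(A)\ge c_\phi R^{Q-1}-CR^{Q-1-\theta}
\]
for every quasi-minimal $A\subset B_S(e,C_*R)$ with $R=|A|^{1/Q}$ large. Then the lower bound in \eqref{eq:rate} holds.
\end{lemma}

\begin{proof}
For large $K$, put $\Psi(n)=c_\phi n^\alpha(1-Kn^{-\theta/Q})_+$. Since $\theta/Q\le\alpha$, both $\Psi(n)$ and $c_\phi n^\alpha-\Psi(n)$ are nondecreasing. Consequently
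\[
 \Psi(n)-\Psi(n')\le c_\phi n^{\alpha-1}(n-n')_+.
\]
Suppose that $I(n)<\Psi(n)$ for some $n$. Since $I(n)/\Psi(n)\to1$, the ratio $\partial(A)/\Psi(|A|)$ attains a minimum, which is less than one. By the last display, every minimizer $A$ is quasi-minimal. It has $R^\theta>K$.

By Lemma~\ref{lem:density}(ii), a bounded number of balls of radius $R$ cover $A$. Thus $A$ consists of a bounded number of pieces of diameter $O(R)$, at mutual distance greater than two. We translate the pieces separately by elements of $\Lambda$ into a ball $B_S(e,C_*R)$, keeping their distances greater than two. Cardinality and boundary do not change, so we still have a minimizer. For large $K$ it contradicts the hypothesis.
\end{proof}

\begin{lemma}\label{lem:cut}
If $A\subset B_S(e,CR)$ and $n\le|A|$, then $I(n)\le\partial(A)+C'R^{Q-2}$.
\end{lemma}

\begin{proof}
Choose $p\in V_1^*$ injective on the lattice obtained by projecting $\Lambda$ to $V_1$, and choose $F\in\Fcal$ with $p(\Theta(F))=\phi(p)$. Put $g(\lambda q_i)=p(\lambda_1)+\psi_i(p)$ and $P_t=\{g>t\}$, where $\lambda_1$ is the projection of $\lambda$. For every $\lambda$, both $\Ccal(dg(\lambda))$ and $F\cdot dg(\lambda)$ equal $\phi(p)$. Each of these expressions is the integral over $t$ of the corresponding expression for $\one_{P_t}$. Since $F\cdot z\le\Ccal(z)$, we obtain
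\[
 \Ccal(d\one_{P_t}(\lambda))=F\cdot d\one_{P_t}(\lambda)
\]
for almost every $t$, and then for every $t$ by right continuity.

The set function $A\mapsto\Ccal(d\one_A(\lambda))$ is submodular, since each of its terms is a maximum of values of $\one_A$ minus one such value. Therefore
\begin{align*}
 \partial(A)-\partial(A\cap P_t)
 &\ge\sum_\lambda\bigl(\Ccal(d\one_{A\cup P_t}(\lambda))-\Ccal(d\one_{P_t}(\lambda))\bigr)\\
 &\ge\sum_\lambda F\cdot d\one_{A\setminus P_t}(\lambda)=0,
\end{align*}
where the last equality is \eqref{eq:balance}.

In each coset, a level set of $g$ lies in one fiber of the projection to $V_1$. Such a fiber contains at most $CR^{Q-\dim V_1}$ vertices of $A$, because this part of $A$ has $cR^{\dim V_1}$ disjoint translates in a ball of radius $O(R)$. Since $\dim V_1\ge2$, we can choose $t$ with $0\le n-|A\cap P_t|\le CR^{Q-2}$. Each missing vertex can be added at bounded cost.
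\end{proof}

\section{Smoothing with one width for each layer}\label{sec:smoothing}

Right convolution moves every point by a controlled distance, but it does not commute with horizontal derivatives. We choose a kernel for which the commutator is small. In this section and the next, $r\ge2$ and $\theta$ is given by \eqref{eq:theta}. We put
\begin{equation}\label{eq:scales}
 \eta=R^{-\theta},\qquad\delta=\eta^{1/2},\qquad\ell_k=\eta^{-H_k}.
\end{equation}
Thus
\begin{equation}\label{eq:ratios}
 \ell_1=\eta^{-1},\qquad(\ell_k/\ell_{k+1})^{k+1}=\eta,\qquad\ell_r\le\delta R.
\end{equation}
We work in $N$; everything applies equally to $G$. For $Y\in\g$, we also write $Y$ for the left-invariant field and $Y^{\rm R}$ for the right-invariant field.

Fix a basis $(Y_a)$ with $Y_a\in V_{w(a)}$. Give the coordinate $y_a$ weight $w(a)$, and put $\tau_a=\ell_{w(a)}^{w(a)}$. A \emph{bump} is a function
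\[
 \kappa(y)=\Bigl(\prod_a\tau_a\Bigr)^{-1}\kappa_0\bigl((y_a/\tau_a)_a\bigr),
\]
where the support and each derivative of the smooth function $\kappa_0$ are bounded independently of $R$. We write $\kappa\in\epsilon\Kcal$ if $\kappa/\epsilon$ is a bump. Bumps have bounded $L^1$ norm and are supported in $B_{C\ell_r}$.

By the Baker--Campbell--Hausdorff formula, the monomials in the $b$th coordinate of a product have weight at most $w(b)$. Since the $\ell_k$ increase, the group law has bounded coefficients in the variables $y_a/\tau_a$. So $\Kcal$ is preserved by translation by bounded elements, by multiplication by $y_a/\tau_a$, and by $\tau_aY_a$ and $\tau_aY_a^{\rm R}$. Moreover $Y_a-\partial_a=\sum P_{ab}\partial_b$, where $w(b)>w(a)$ and the monomials of $P_{ab}$ have weight at most $w(b)-w(a)$. Hence
\begin{equation}\label{eq:correction}
 (Y_a-\partial_a)\kappa\in\ell_{k+1}^{-k}\Kcal\qquad(\kappa\in\Kcal,\ k=w(a)<r).
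\end{equation}

For a finite measure $\nu$, let $\nu^y$ be its image under right multiplication by $y$, and put
\[
 T_\kappa\nu(x)=\int\kappa(x^{-1}y)\,d\nu(y).
\]
As a measure, $T_\kappa\nu=\int\kappa(y)\nu^{y^{-1}}dy$. Also $XT_\kappa\nu=-T_{X^{\rm R}\kappa}\nu$. Fix a second basis $(Z_a)$ such that the vectors with $w(a)\ge k$ span $\g^k$. We call $\nu$ \emph{admissible} if its total variation norm satisfies
\[
 \|\nu\|\le CR^Q,\qquad\|\nu^{\exp(jZ_a)}-\nu\|\le C|j|^{1/w(a)}R^{Q-1}\quad(j\in\Z).
\]
Only integer shifts are required, so that counting measures can be admissible.

\begin{lemma}\label{lem:layer}
If $\nu$ is admissible, $\kappa\in\Kcal$, and $Y\in\g^k$ is fixed, then $\|T_{Y\kappa}\nu\|_1\le C\ell_k^{1-k}R^{Q-1}$.
\end{lemma}

\begin{proof}
Since $\ell_k^{1-k}$ decreases with $k$, we may take $Y=Z$ to be a vector of weight $k$ in the basis $(Z_a)$. Put $\tau=\ell_k^k$. Right multiplication by $\exp(\sigma Z)$ preserves measure and adds $\sigma$ to the $Z$-coordinate. We can therefore write $y=y'\exp((\sigma+j)Z)$, where $y'$ has $Z$-coordinate zero, $0\le\sigma<1$, and $j\in\Z$. On the support of $\kappa$ we have $|j|\le C\tau$.

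In $\int Z\kappa(y)\nu^{y^{-1}}dy$, we replace $\nu^{y^{-1}}$ by the same measure with $j=0$. The error is at most
\[
 C\tau^{1/k}R^{Q-1}\|Z\kappa\|_1\le C\ell_k^{1-k}R^{Q-1}.
\]
The function $Z\kappa$ has integral zero along each line $y'\exp(\R Z)$. By Poisson summation, for every $m\ge2$ the remaining term has norm at most
\[
 \|\nu\|\iint\Bigl|\sum_jZ\kappa\bigl(y'\exp((\sigma+j)Z)\bigr)\Bigr|\,d\sigma\,dy'
 \le C_mR^Q\|Z^{m+1}\kappa\|_1\le C_mR^Q\tau^{-m-1}.
\]
Since $\tau\ge R^\theta$, it suffices to take $m\ge1/\theta$.
\end{proof}

We fix a nonnegative bump $\rho$ of integral one that is even in each coordinate separately.

\begin{proposition}\label{prop:commutator}
For admissible $\nu$ and fixed $X,X_1,\dots,X_j\in V_1$, with $j\ge1$,
\begin{align}
 \|XT_\rho\nu+T_{X\rho}\nu\|_1&\le C\eta R^{Q-1},\label{eq:commutator}\\
 \|X_1\cdots X_jT_\rho\nu\|_1&\le C_j\eta^{j-1}R^{Q-1}.\label{eq:higher}
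\end{align}
\end{proposition}

\begin{proof}
At the point $y$, the field $X^{\rm R}$ agrees with $\operatorname{Ad}_{y^{-1}}X$. Thus $X^{\rm R}-X$ is a linear combination of terms $P(y)Y_b$, where $P$ is a nonconstant monomial of weight at most $w(b)-1$. The field $Y_b$ annihilates $P$, so $PY_b\kappa=Y_b(P\kappa)$. If the variables of $P$ have weights $k_1,\dots,k_m$, Lemma~\ref{lem:layer} and \eqref{eq:ratios} give
\begin{equation}\label{eq:monomial}
 R^{1-Q}\|T_{Y_b(P\kappa)}\nu\|_1\le C\ell_{w(b)}^{1-w(b)}\prod_i\ell_{k_i}^{k_i}
 \le C\prod_i\eta^{k_i/(k_i+1)}.
\end{equation}
In particular, $\|XT_\kappa\nu\|_1\le CR^{Q-1}$ for every bump. Each further horizontal derivative replaces $\kappa$ by an element of $\eta\Kcal$. This proves \eqref{eq:higher}.

For \eqref{eq:commutator} we take $\kappa=\rho$. If $m\ge2$, the right side of \eqref{eq:monomial} is $O(\eta)$. If $m=1$ and $w(b)\ge k_1+2$, the middle expression is at most $C\ell_{w(b)}^{-1}\le C\eta$.

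There remains $P=y_a$, with $w(a)=k$ and $w(b)=k+1$. Since $y_a\rho$ is odd in $y_a$, it equals $\ell_k^{2k}\partial_a\kappa$ for some bump $\kappa$. By \eqref{eq:correction},
\[
 Y_b(y_a\rho)=\ell_k^{2k}\bigl(Y_a(Y_b\kappa)+[Y_b,Y_a]\kappa+Y_b\kappa'\bigr),\qquad\kappa'\in\ell_{k+1}^{-k}\Kcal.
\]
Here $Y_b\kappa\in\ell_{k+1}^{-k-1}\Kcal$ and $[Y_b,Y_a]\in\g^{2k+1}$. We apply Lemma~\ref{lem:layer} to the outer field in each term. After division by $R^{Q-1}$, the first term contributes at most
\[
 C\ell_k^{2k}\ell_k^{1-k}\ell_{k+1}^{-k-1}=C(\ell_k/\ell_{k+1})^{k+1}=C\eta.
\]
The other two contribute at most $C(\ell_k/\ell_{k+1})^{2k}\le C\eta$.
\end{proof}

If $N$ is not stratified, we must also compare the two group laws. In that case $\theta\le2/(r+1)$, which says that $R^{-1}\le\delta^{r+1}$. Let $\omega$ be a standard mollifier of width $\delta^rR^k$ in $V_k$. Write $\circ$ for either product, and put
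\[
 \Mcal u(x)=\int u(y\circ x)\,\omega(y)\,dy,\qquad\varepsilon=R^{-2}\delta^{-r}.
\]
If $N$ is stratified, we let $\Mcal$ be the identity and $\varepsilon=0$. In both cases
\begin{equation}\label{eq:epsilon}
 \varepsilon\le\eta,\qquad\varepsilon\delta R^Q\le\eta R^{Q-1}.
\end{equation}
The operator $\Mcal$ is an average of left translations. It preserves integrals and commutes with the left-invariant fields of $\circ$. It does not increase $L^1$ norms, $L^\infty$ norms, or the horizontal variation for $\circ$.

\begin{lemma}\label{lem:left}
Let $|u|\le1$, with support in $B_{CR}$. Then $\Mcal u$ is supported in $B_{C'R}$, and for $x$ in this ball $\Mcal u(x)$ is an average of values of $u$ on $x\circ B_{C'\delta R}$. Let $\tilde u=(\Mcal u)(d_\tau\,\cdot\,)$, with $1/2\le\tau\le2$. For bounded $z$ and $X\in V_1$,
\[
 |\tilde u(xz)-\tilde u(x*z)|+|X^N\tilde u(x)-X^G\tilde u(x)|\le C'\varepsilon,
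\]
where $X^N,X^G$ are the left-invariant fields of the two groups. Moreover, $xz\in x*B_{C'\delta R}$ for $x\in B_{CR}$.
\end{lemma}

\begin{proof}
Only the nonstratified case needs proof. After rescaling by $d_{1/R}$, both group laws have bounded polynomial coefficients and $\omega$ has Euclidean width $\delta^r$. On a bounded set, a Euclidean displacement $O(\delta^r)$ is a right translation by an element of $B_{C\delta}$. This proves the first assertions. It also proves the last, because $xz$ is within $O(R^{-1})$ of $x$ in these coordinates.

Differentiating the kernel gives $|\partial_a\tilde u|\le C\delta^{-r}R^{-w(a)}$ in the original coordinates. The $V_k$-component of $xz-x*z$ consists of monomials of weight at most $k-1$, each containing a coordinate of $z$. It is therefore $O(R^{k-2})$ for $x\in B_{CR}$, and so is the $V_k$-component of $X^N-X^G$. Multiplying these bounds proves the estimate.
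\end{proof}

\section{The general remainder}\label{sec:general}

We prove Theorem~\ref{thm:main} for $r\ge2$. For the lower bound we smooth a discrete set in $N$. For the upper bound we smooth an isoperimetric region in $G$ and sample it on the lattice.

\begin{proposition}\label{prop:lower}
One has $I(n)\ge c_\phi n^\alpha-Cn^{\alpha-\theta/Q}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:reduction}, we may consider a quasi-minimal set $A\subset B_S(e,C_*R)$. Let $f=\one_A$, and let $\nu_i$ be counting measure on $\{\lambda:\lambda q_i\in A\}$. Since $\Lambda$ meets each $\exp\g^k$ in a lattice, we can choose the basis $(Z_a)$ with $\exp Z_a\in\Lambda$. By \eqref{eq:shift} and Proposition~\ref{prop:known}(a), the $\nu_i$ are admissible and $\|\nu_i-\nu_1\|\le CR^{Q-1}$. Put
\[
 U_i=T_\rho\nu_i,\qquad\Gcal(x)=\sum_\lambda\rho(x^{-1}\lambda)\,df(\lambda).
\]
Convexity and homogeneity give $\int\Ccal(\Gcal)\le\partial(A)$.

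Fix $i,s$, and write $j=i\cdot s$ and $Y=\log t_{is}$. Reindexing the sum gives $\Gcal_{is}=T_{\rho'}\nu_j-U_i$, where $\rho'(y)=\rho(y\exp(-Y))$. By Taylor's formula,
\[
 \rho'=\rho-Y\rho+Y\kappa,\qquad
 \kappa=\int_0^1(1-\sigma)(Y\rho)(\,\cdot\,\exp(-\sigma Y))\,d\sigma\in\eta\Kcal.
\]
Let $X=v_{is}$, so that $Y-X\in\g^2$. By Lemma~\ref{lem:layer}, the kernels $Y\kappa$ and $(Y-X)\rho$ contribute $O(\eta R^{Q-1})$ in $L^1$. So does $T_{X\rho}(\nu_j-\nu_1)$, because $\|X\rho\|_1\le C\eta$. Using \eqref{eq:commutator}, we conclude that
\[
 \bigl\|\Gcal_{is}-\bigl(v_{is}^NU_1+U_{i\cdot s}-U_i\bigr)\bigr\|_1\le C\eta R^{Q-1}.
\]
At each point $x$, the vector $(U_i(x))_i$ is a competitor in \eqref{eq:cell}. Hence
\begin{equation}\label{eq:energy-lower}
 \int\phi(\nabla_H^NU_1)\le\partial(A)+C\eta R^{Q-1}.
\end{equation}

Translating $\rho$ by an element of $D$ changes it by an element of $\eta\Kcal$. Comparing the sum with the integral over the cells gives $|\sum_\lambda\rho(x^{-1}\lambda)-1|\le C_1\eta$. Put
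\[
 u=\Mcal\min\{1,U_1/(1-C_1\eta)\},
\]
using the product of $N$. Then $0\le u\le1$. Since $\int U_1=\|\nu_1\|=R^Q/M+O(R^{Q-1})$, we have $\int u=(1+O(\eta))R^Q/M$. Outside $\Ncal_{C\delta R}(A)$, the function $u$ is zero or one, and its gradient vanishes almost everywhere. This set has measure $O(\delta R^Q)$ by Lemma~\ref{lem:density}. Lemma~\ref{lem:left}, \eqref{eq:epsilon} and \eqref{eq:energy-lower} now give $\Per(u)\le\partial(A)+C\eta R^{Q-1}$. On the other hand, Lemma~\ref{lem:quadratic} gives $\Per(u)\ge c_\phi R^{Q-1}(1-C\eta-C\delta^2)$. Since $\delta^2=\eta$, the proof is complete.
\end{proof}

In the upper bound, the volumes of the level sets vary by a relative amount $\delta$, which is much larger than the permitted error. We therefore select a short interval of levels first and fix the volume by dilation afterwards.

\begin{proposition}\label{prop:upper}
One has $I(n)\le c_\phi n^\alpha+Cn^{\alpha-\theta/Q}$.
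\end{proposition}

\begin{proof}
Let $R=n^{1/Q}$, and let $E\subset B_{CR}$ be an isoperimetric region with $M\mu(E)=n$. The measure $\one_E\,dx$ is admissible in $G$ by \eqref{eq:shift}. Using the product of $G$, put
\[
 u=\Mcal T_\rho\one_E,\qquad p=\nabla_Hu,\qquad\Ncal=\Ncal_{C_1\delta R}(E),
\]
where $C_1$ is a large constant. Then $0\le u\le1$, $\int u=n/M$ and $\{0<u<1\}\subset\Ncal$, while $\mu(\Ncal)\le C\delta R^Q$. Since $-T_{X\rho}\one_E=T_\rho(X\one_E)$, convexity and \eqref{eq:commutator} give $\Per(u)\le(c_\phi+C\eta)R^{Q-1}$. Define
\[
 m(x)=\varepsilon\one_\Ncal(x)+\sup_{x*B_{C_1}}|\nabla_H^2u|.
\]
Differentiating $\rho$ shows that $|p|+m\le C\eta$. Every left-invariant field is a polynomial in horizontal fields. The local Sobolev embedding of $W^{\dim G,1}$ in $L^\infty$ therefore bounds the supremum by integrals over $x*B_{2C_1}$ of finitely many horizontal derivatives of order at least two. By \eqref{eq:higher} and \eqref{eq:epsilon}, $\int m\le C\eta R^{Q-1}$.

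Take $c/\delta$ disjoint intervals $J\subset[1/4,3/4]$ of length $\delta$, and let $J^*$ be the concentric interval of length $3\delta$. Lemma~\ref{lem:quadratic} gives $\int_0^1\Dcal\le C\eta R^{Q-1}$. By averaging, one of the intervals satisfies
\begin{equation}\label{eq:window}
 \int_J\Dcal+\int_{\{u\in J^*\}}(m+\eta|p|)\le C\delta\eta R^{Q-1},\qquad
 \mu\{u\in J^*\}\le C\eta R^Q.
\end{equation}
Let $\chi$ be smooth and nondecreasing, equal to zero below $J$ and one above $J$, with $|\chi^{(k)}|\le C\delta^{-k}$ for $k\le3$. Put $\vol=\mu\{u>\sup J^*\}$. Then $M\vol=(1+O(\delta))n$, and coarea and \eqref{eq:window} give $\Per(\chi(u))\le C_\phi\vol^\alpha+C\eta R^{Q-1}$.

We now dilate $u$ and $m$ by a factor $1+O(\delta)$, keeping the notation $u$, $m$ and $p=\nabla_Hu$, so that
\begin{equation}\label{eq:dilated}
 M\mu\{u>\sup J^*\}=n,\qquad\Per(\chi(u))\le(c_\phi+C\eta)R^{Q-1}.
\end{equation}
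The bounds on $m$ and $p$ persist with different constants. For bounded $z$ with horizontal component $z_1$, we claim that
\begin{equation}\label{eq:taylor}
 u(xz)=u(x)+p(x)(z_1)+O(m(x)),\qquad p(xz)=p(x)+O(m(x)).
\end{equation}
With $x*z$ in place of $xz$, this is Taylor's formula along a horizontal path. Lemma~\ref{lem:left}, applied to $u$ and to the components of $p$, bounds the remaining differences by $C\varepsilon$. They vanish outside the dilate of $\Ncal$ if $C_1$ is large.

Put $g_i=u+\psi_i(p)$. For $y\in D^{-1}$, define $f_y(\lambda q_i)=\chi(g_i(y\lambda))$. The sets $D^{-1}\lambda$ tile $N$, so \eqref{eq:taylor} and the monotonicity of $\chi$ give
\[
 \int_{D^{-1}}\Lcal(f_y)\,dy=\sum_{i,\Sigma}a_\Sigma\int\Bigl[\chi\bigl(u+h_{i\Sigma}(p)+O(m)\bigr)-\chi\bigl(u+\psi_i(p)\bigr)\Bigr]dx.
\]
Both arguments of $\chi$ are within $O(\eta)$ of $u$. Thus the integrand vanishes unless $u\in J^*$. On that set we expand $\chi$ to second order. By \eqref{eq:h}, the total integrand is
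\[
 \chi'(u)\phi(p)+\chi''(u)\Omega(p)+O\bigl(\delta^{-1}m+\delta^{-3}|p|^3\bigr),\qquad
 \Omega=\tfrac12\sum_{i,\Sigma}a_\Sigma(h_{i\Sigma}^2-\psi_i^2).
\]
The first term integrates to $\Per(\chi(u))$. Since $\delta^{-3}|p|^3\le C\delta^{-1}\eta|p|$, the last term contributes $O(\eta R^{Q-1})$ by \eqref{eq:window}. For the middle term, note that $\xi(p)=\Omega(p)p/|p|^2$ is Lipschitz. Integration by parts gives
\[
 \int\chi''(u)\Omega(p)=\int\nabla_H(\chi'(u))\cdot\xi(p)
 =-\int\chi'(u)\operatorname{div}_H\xi(p).
\]
This is at most $C\delta^{-1}\int_{\{u\in J\}}m\le C\eta R^{Q-1}$. By \eqref{eq:dilated} and discrete coarea, there are $y$ and $0<t<1$ for which $A=\{f_y>t\}$ has $\partial(A)\le(c_\phi+C\eta)R^{Q-1}$.

If a cell $y\lambda D$ meets $\{u>\sup J^*\}$, then \eqref{eq:taylor} gives $f_y(\lambda q_i)=1$ for every $i$. These cells have measure one and tile $N$, so $|A|\ge n$ by \eqref{eq:dilated}. Finally, $A\subset B_S(e,CR)$, and Lemma~\ref{lem:cut} applies.
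\end{proof}

\section{Virtually abelian groups}\label{sec:abelian}

We now complete Theorem~\ref{thm:main}. Here $\Lambda=\Z^d$, $N=G=\R^d$ and $D=[0,1)^d$, and Wulff's theorem gives $C_\phi=d\mu(W)^{1/d}$. The optimal rate requires smoothing at a bounded scale, where the error in the cell formula is no longer small. We absorb it by testing against the gradient of a convex function, whose Hessian is controlled by its trace.

\begin{proposition}\label{prop:abelian-lower}
One has $I(n)\ge c_\phi n^{(d-1)/d}-Cn^{(d-2)/d}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:reduction}, let $A$ be quasi-minimal and $f=\one_A$. Let $L\ge1$ be a constant to be chosen, and assume $R\ge L$. Let $\rho$ be the convolution of $\one_D$ with the probability density proportional to $e^{-|x|/L}$. Then $\sum_\lambda\rho(x-\lambda)=1$ and $\rho(x+y)\le e^{|y|/L}\rho(x)$. Put
\begin{gather*}
 U_i(x)=\sum_\lambda f(\lambda q_i)\rho(x-\lambda),\qquad U=\frac1M\sum_iU_i,\\
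 \mathcal E(x)=\sum_{i,s}\int_0^1|U_{i\cdot s}(x+\sigma v_{is})-U(x)|\,d\sigma.
\end{gather*}
Each $U_i$ is an average of translates of the indicator of a union of unit cubes. By \eqref{eq:shift},
\begin{equation}\label{eq:abelian-integrals}
 \int U=R^d/M,\qquad\int\mathcal E+\int U(1-U)\le CLR^{d-1}.
\end{equation}

We also need a pointwise bound. Fix $x$, and let $\chi(\lambda q_i)=\rho(x-\lambda)$. Then $|\nabla\chi|\le C\chi/L$. Joining the cosets by paths of bounded length and using Lemma~\ref{lem:density}(i), we find
\[
 |U_i(x)-U_j(x)|\le C\sum\chi b\le CU(x)/L.
\]
Together with the bound on $\rho(x+y)$, this gives $\mathcal E\le CU/L$, with $C$ independent of $L$.

Triangulating $W$ and interpolating preimages of the vertices gives a Lipschitz map $\Xi:W\to\Fcal$ with $\Theta(\Xi(x))=x$. Let $\varphi$ be a smooth convex function with bounded Hessian and $\nabla\varphi\in W$, and put $F=\Xi(-\nabla\varphi)$. Then
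\[
 \sum_{i,s}\partial_{v_{is}}F_{is}=-\Delta\varphi,\qquad|\nabla F|\le C|D^2\varphi|\le C\Delta\varphi.
\]
The array $\Gcal(x)=\sum_\lambda\rho(x-\lambda)df(\lambda)$ has entries $U_{i\cdot s}(x+v_{is})-U_i(x)$. Using \eqref{eq:balance} and then integrating by parts, we obtain
\begin{align*}
 \partial(A)\ge\int F\cdot\Gcal
 &=\sum_{i,s}\int F_{is}(x)\bigl(U_{i\cdot s}(x+v_{is})-U_{i\cdot s}(x)\bigr)\,dx\\
 &=-\sum_{i,s}\int\partial_{v_{is}}F_{is}(x)\int_0^1U_{i\cdot s}(x+\sigma v_{is})\,d\sigma\,dx
 \ge\int(U-C_1\mathcal E)\Delta\varphi.
\end{align*}
The constant $C_1$ does not depend on $L$ or $\varphi$. We fix $L$ so large that $w=U-C_1\mathcal E\ge U/2$. Thus $0<w\le1$.

Put $d'=d/(d-1)$ and $\vol=\int w^{d'}$. By the theorems of Brenier and McCann \cite{Brenier,McCann1,McCann2}, there is a convex function $\varphi$ whose gradient carries the density $w^{d'}/\vol$ to normalized Lebesgue measure on $W$. Its pointwise Hessian satisfies $\det D^2\varphi=\mu(W)w^{d'}/\vol$ almost everywhere. Since $w>0$, this function is finite and has $\nabla\varphi\in W$ almost everywhere on $\R^d$. We apply the preceding inequality to its mollifications. Fatou's lemma and the arithmetic--geometric mean inequality give
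\[
 \partial(A)\ge d\int w(\det D^2\varphi)^{1/d}=d\mu(W)^{1/d}\vol^{(d-1)/d}.
\]
Finally, $w^{d'}\ge w^2\ge U-U(1-U)-2C_1\mathcal E$. By \eqref{eq:abelian-integrals}, $\vol\ge R^d/M-CR^{d-1}$. Hence $\partial(A)\ge c_\phi R^{d-1}-CR^{d-2}$.
\end{proof}

\begin{proposition}\label{prop:abelian-upper}
One has $I(n)\le c_\phi n^{(d-1)/d}+Cn^{(d-2)/d}$.
\end{proposition}

\begin{proof}
Write $W=\{x:p_k(x)\ge-1\text{ for all }k\}$, with one covector $p_k$ for each facet $W^k$. We shift each facet separately in each coset. For large $\tau$ and $y\in D$, put
\[
 E_i=\{x:p_k(x)+\psi_i(p_k)\ge-\tau\text{ for all }k\},\qquad
 A_y=\{\lambda q_i:y+\lambda\in E_i\}.
\]
Each $E_i$ lies between $(\tau-C)W$ and $(\tau+C)W$. We can therefore choose $\tau=(n/(M\mu(W)))^{1/d}+O(1)$ so that $|A_y|\ge n$ for every $y$.

The mean of $\partial(A_y)$ is the sum over $i,\Sigma$ of $a_\Sigma$ times the measure of
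\[
 \{x\notin E_i:x+v_{is}\in E_{i\cdot s}\text{ for some }s\in\Sigma\}.
\]
A point of this set lies in $(\tau+C)W$ and, for some $k$, in the slab
\[
 -\tau-h_{i\Sigma}(p_k)\le p_k(x)<-\tau-\psi_i(p_k).
\]
The area of the sections of a polytope parallel to a facet is Lipschitz up to that facet. So the sections of $(\tau+C)W$ in this slab have area at most $\tau^{d-1}\mathcal H^{d-1}(W^k)+C\tau^{d-2}$. By \eqref{eq:h}, the mean of $\partial(A_y)$ is at most
\[
 \tau^{d-1}\sum_k\frac{\phi(p_k)}{|p_k|}\mathcal H^{d-1}(W^k)+C\tau^{d-2}=\Per(\tau W)+C\tau^{d-2}.
\]
Since $\tau W$ is an isoperimetric region, Lemma~\ref{lem:cut} finishes the proof.
\end{proof}

\section{Horizontal generators}\label{sec:horizontal}

We prove Theorem~\ref{thm:horizontal}. We take $\Lambda=\Gamma$ and $N=G$, and choose one generator $s_j=\exp X_j$, of weight $a_j$, from each inverse pair. With $\Delta_jf(x)=f(xs_j)-f(x)$,
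\[
 B(A)=\sum_ja_j\|\Delta_j\one_A\|_1,\qquad\Per(u)=\sum_ja_j|X_ju|(G).
\]

\begin{proof}[Proof of the upper bound]
Let $R=n^{1/Q}$, and let $E\subset B_{CR}$ be an isoperimetric region of volume $n+KR^{Q-1}$. For $y\in D^{-1}$, put $A_y=\{\lambda:y\lambda\in E\}$. The mean of $B(A_y)$ is $\sum_ja_j\|\Delta_j\one_E\|_1$, which is at most $\Per(E)$. For almost every $y$, the set $A_y$ contains every $\lambda$ whose cell $y\lambda D$ meets $E\setminus\Ncal_C(E)$ in positive measure. By Lemma~\ref{lem:density}(iii), $|A_y|\ge n$ if the constant $K$ is large. We conclude with Lemma~\ref{lem:cut}.
\end{proof}

For the lower bound in step two, we smooth only in the center and interpolate horizontally with a box spline \cite{BoxSplines}. The spline turns horizontal derivatives into generator differences, and its vanishing first moments remove the leading commutator.

\begin{proof}[Proof of the lower bound for $r=2$]
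The product is $(x,z)(x',z')=(x+x',z+z'+\frac12[x,x'])$. Let $\Lambda_1$ be the projection of $\Lambda$ to $V_1$, and let $\Lambda_2=\Lambda\cap V_2$. We normalize Lebesgue measures on the two layers so that these lattices have covolume one. By Lemma~\ref{lem:reduction}, we may take $A$ quasi-minimal.

Let $\zeta$ be the convolution of the indicator of a fundamental parallelepiped of $\Lambda_2$ with a mollifier of Euclidean width $R$ on $V_2$. On $\Lambda_1\times V_2$, define
\[
 f(x,z)=\sum_{z':(x,z')\in A}\zeta(z-z').
\]
Then $0\le f\le1$. Since $V_2$ is central, this smoothing commutes with $\Delta_j$. Before mollification the variation in $z$ is at most $CB(A)$, by \eqref{eq:shift}. Placing one derivative on the mollifier, we obtain
\begin{equation}\label{eq:central}
 \|\Delta_jf\|_1\le\|\Delta_j\one_A\|_1,\qquad
 \|\partial_z\Delta_jf\|_1+\|\partial_z^2f\|_1\le CR^{-1}B(A).
\end{equation}

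Let $\beta_0$ be the product tent function for a basis of $\Lambda_1$. Let $\beta$ be its convolution with the uniform probability measures on all the segments $[-X_j/2,X_j/2]$, and let $\beta_j$ be the same convolution with the $j$th segment omitted. Each of these nonnegative functions has integral one and satisfies
\begin{equation}\label{eq:moments}
 \sum_{x\in\Lambda_1}\beta(y-x)=1,\qquad\sum_{x\in\Lambda_1}\beta(y-x)(y-x)=0.
\end{equation}
Indeed, the tent function has these properties, and convolution with a centered probability measure preserves them. Also $\partial_{X_j}\beta(y)=\beta_j(y+X_j/2)-\beta_j(y-X_j/2)$. For $(y,z)\in G$, put
\[
 g_x=(x,z+\tfrac12[y,x]),\qquad U(y,z)=\sum_{x\in\Lambda_1}\beta(y-x)f(g_x).
\]
Write $c_x=\frac12[y-x,X_j]$. Differentiating and summing by parts gives
\[
 X_jU=\sum_x\beta_j(y-x-X_j/2)\bigl(f(g_{x+X_j})-f(g_x)\bigr)+\sum_x\beta(y-x)\,c_x\cdot\partial_zf(g_x).
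\]
The points $g_{x+X_j}$ and $g_xs_j$ differ by the bounded central element $c_x$. So in the first sum we may replace the difference by $\Delta_jf(g_x)+c_x\cdot\partial_zf(g_{x+X_j})$. By \eqref{eq:central}, the error in $L^1(G)$ is $O(R^{-1}B(A))$.

Next let $x_0$ be a point of $\Lambda_1$ nearest to $y$. We replace $\partial_zf(g_x)$ and $\partial_zf(g_{x+X_j})$ by $\partial_zf(g_{x_0})$. These points are joined by a bounded number of generator steps and bounded central shifts, so \eqref{eq:central} gives an error of the same size. The coefficient of $\partial_zf(g_{x_0})$ vanishes by \eqref{eq:moments} and $[X_j,X_j]=0$. Only $\sum_x\beta_j(y-x-X_j/2)\Delta_jf(g_x)$ remains, and its $L^1$ norm is at most $\|\Delta_jf\|_1$. Summing over $j$ gives
\[
 \Per(U)\le(1+C/R)B(A).
\]

We have $0\le U\le1$ and $\int U=R^Q$, and $U$ is zero or one outside $\Ncal_{C\sqrt R}(A)$. Lemmas~\ref{lem:density} and~\ref{lem:quadratic}, with $\delta=CR^{-1/2}$, give $\Per(U)\ge c_\phi R^{Q-1}(1-C/R)$. This proves the lower bound.
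\end{proof}

\section{Limits to further improvement}\label{sec:limits}

We first check that $\theta=1$ is optimal in the abelian case. Consider edge boundary for the standard generators of $\Z^d$, so that $c_\phi=2d$, and let $n=(2k)^d+k^{d-1}$. By the theorem of Ahlswede and Bezrukov \cite{AhlswedeBezrukov}, one minimizer is a cube of side $2k$ with a $(d-1)$-dimensional cube of side $k$ attached to a face. Thus $I(n)=2d(2k)^{d-1}+2(d-1)k^{d-2}$, and
\[
 I(n)-2dn^{(d-1)/d}=(d-1)k^{d-2}+O(k^{d-3}).
\]
The difference has exact order $n^{(d-2)/d}$.

\begin{proof}[Proof of Theorem~\ref{thm:limits}]
Each $q_iz_aq_i^{-1}$ belongs to $\Lambda\cap[N,N]$. The new edges therefore stay in their coset and have no horizontal displacement, so they do not change \eqref{eq:cell}. The new boundary is $B(A)+\sum_a|A\triangle Az_a|$. If $A_n$ attains $I'(n)$, then
\[
 I'(n)-I(n)\ge\sum_a|A_n\triangle A_nz_a|.
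\]
Put $h=n^{-1/Q}$, and pass to a subsequence realizing the lower limit. By Proposition~\ref{prop:known}(d), after translations and a further subsequence, the measures giving mass $h^Q$ to each point $d_h\lambda$, $\lambda\in A_n\cap\Lambda$, converge weakly to $\one_E\,dx$ for an isoperimetric region $E$.

Let $\zeta\in C_c^\infty(G)$. We have $d_h\log z_a=h^2Z_a+O(h^3)$, and the rescaled products of $N$ converge smoothly to that of $G$. Hence, uniformly in $\lambda$,
\[
 h^{-2}\bigl(\zeta(d_h(\lambda z_a))-\zeta(d_h\lambda)\bigr)=Z_a\zeta(d_h\lambda)+o(1),
\]
and both terms involving $\zeta$ vanish unless $d_h\lambda$ lies in a fixed compact set. Summing over $A_n\cap\Lambda$ gives
\[
 \Bigl|\int_EZ_a\zeta\Bigr|\le\|\zeta\|_\infty\liminf h^{Q-2}|A_n\triangle A_nz_a|.
\]
We take the supremum over $\|\zeta\|_\infty\le1$ and sum over $a$. Finally, $Z_a\one_E\ne0$, since a set of finite positive measure cannot be invariant under right multiplication by $\exp(\R Z_a)$.
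\end{proof}

\end{document}
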